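\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-parameter singular Radon transforms\\ along real analytic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
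\maketitle

\begin{abstract}
Let $\gamma_t(x)$ be real analytic near $(0,0)\in\R^N\times\R^n$, with $\gamma_0(x)\equiv x$. Stein and Street proved that the $N$-parameter maximal function along $\gamma$ is bounded on $L^p$ for $1<p\le\infty$. They also proved that the multi-parameter singular Radon transforms along $\gamma$ are bounded on $L^p$ for $1<p<\infty$, provided the pure powers of $\gamma$ control the others. We give a short direct proof of both theorems. It does not use the theory for $C^\infty$ surfaces, Carnot--Carath\'eodory balls, the Frobenius theorem, or Calder\'on--Zygmund theory. Uniformity in the scales comes from treating them as variables of a single analytic germ. The square functions come from a semigroup built out of averaging operators.
\end{abstract}

\section{Introduction}

This paper concerns the singular Radon transform
\[
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt
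\]
and the maximal function
\begin{equation}\label{EqnMax}
\sM f(x)=\sup_{0<\delta_1,\dots,\delta_N\le1}\psi(x)\int_{|t|<a}\big|f(\gamma_{\delta_1t_1,\dots,\delta_Nt_N}(x))\big|\,dt .
\end{equation}
Throughout, $\gamma$ is an $\R^n$-valued real analytic germ at $(0,0)\in\R^N\times\R^n$ with $\gamma_0(x)\equiv x$. The cutoff $\psi$ and the $\nu$-parameter singular kernel $K$ have small support. Product kernels are the basic example.

Stein and Street \cite{SS3} showed that $\sM$ is always bounded on $L^p$, $p>1$. For $T$ a hypothesis is needed when $\nu\ge2$, as the example $\gamma_{s,t}(x)=x-st$ shows \cite{NW}. They found a sufficient condition in terms of vector fields attached to $\gamma$. Their proofs rest on the $L^p$ theory for smooth surfaces \cite{SS2}. That theory in turn uses the $L^2$ theory of \cite{St1} and the quantitative Frobenius theorem of \cite{StCC}, which supplies a chart at every point and every scale.

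We prove both theorems without using any result of these four papers. Two ideas account for most of the saving.

First, we regard the scales $u=(u_1,\dots,u_\nu)$ as variables on the same footing as $x$. We compute determinants relative to a minimal set of generators of a module of germs in $(u,x)$, and not relative to a frame on a leaf. One identity between germs (Lemma \ref{LemSpan}) and one integration by parts then give the $L^2$ smoothing estimate at all points and scales.

Second, if $A_l$ are self-adjoint averaging operators at scale $2^{-l}$, then $\sum_l2^{\theta l}(I-A_l)$ generates a symmetric contraction semigroup. The classical multiplier theorem for such semigroups gives square function estimates with no geometric input. This lets us sum over one parameter at a time (Lemma \ref{LemSum}), so that no multi-parameter square function or reproducing formula is needed.

Besides that multiplier theorem, we use only textbook results. The main ones are the Weierstrass preparation theorem, Krull's intersection theorem, the Campbell--Hausdorff formula, the Cotlar--Stein lemma, and the Hardy--Littlewood theorem on the line.

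\section{A motivating special case}

Take $\gamma_t(x)=(x_1+t,\,e^{t^2}x_2)$ on $\R^2$, and insert a scale $u$ by setting $\Gamma_t=\gamma_{ut}$. The Jacobian of $(t_1,t_2)\mapsto\Gamma_{t_2}\circ\Gamma_{t_1}(x)$ is a unit times $u^3x_2(t_1-t_2)$. It degenerates as $u\to0$, and also as $x$ approaches the invariant line $x_2=0$.

Now put $Y_1=u\partial_{x_1}$, $Y_2=u^2x_2\partial_{x_2}$ and $F=f\circ\Gamma_{t_2}\circ\Gamma_{t_1}$. Then $\partial_{t_i}F=(Y_1+2t_iY_2)F$, and so
\[
(t_1-t_2)\,Y_1F=(t_1\partial_{t_2}-t_2\partial_{t_1})F,\qquad (t_1-t_2)\,Y_2F=\tfrac12(\partial_{t_1}-\partial_{t_2})F .
\]
Both degeneracies have been absorbed into $Y_1$ and $Y_2$. Away from the small set where $t_1$ is close to $t_2$, derivatives along $Y_1,Y_2$ can be integrated by parts in $t$, uniformly in $u$ and $x$. Lemma \ref{LemSpan} says that every real analytic $\gamma$ satisfies identities of this kind.

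\section{Kernels}

We recall the kernels of \cite{SS3}. Let $\N=\{0,1,\dots\}$ and fix nonzero $e_1,\dots,e_N\in\N^\nu$. For $u\in\R^\nu$ and $t\in\R^N$ write $ut=(u^{e_1}t_1,\dots,u^{e_N}t_N)$. Let $t_{(\mu)}$ be the group of coordinates $t_i$ for which the $\mu$th entry of $e_i$ is nonzero. For $j\in\Z^\nu$ put $2^j=(2^{j_1},\dots,2^{j_\nu})$ and $|j|=\max_\mu|j_\mu|$.

\begin{defn}
The class $\sK(N,e,a,\nu)$ consists of the distributions $K$ given by
\begin{equation}\label{EqnKernel}
\langle K,\varphi\rangle=\sum_{j\in\N^\nu}\int\varphi(2^{-j}t)\,\varsigma_j(t)\,dt,
\end{equation}
where $\{\varsigma_j\}$ is bounded in $C_0^\infty(\{|t|<a\})$, and $\int\varsigma_j\,dt_{(\mu)}=0$ whenever $j_\mu\neq0$.
\end{defn}

The series converges: by the cancellation associated with the largest $j_\mu$, its $j$th term is $O(2^{-|j|}\|\varphi\|_{C^1})$.

\section{Control of vector fields}

By a \emph{field} we mean a germ $\sum_iz_i(u,x)\partial_{x_i}$ at $(u,x)=(0,0)$ with real analytic coefficients. We write $Y^u$ for the vector field obtained from a field $Y$ by fixing $u$. A field is \emph{monomial} if it has the form $u^dX(x)$ with $d\in\N^\nu$. It is \emph{pure} if, in addition, exactly one entry of $d$ is nonzero. Monomial fields encode the vector fields with formal degrees $(X,d)$ of \cite{SS3}, since degrees add under brackets.

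\begin{defn}
A set of fields \emph{dominates} a field $Z$ if it contains $Y_1,\dots,Y_q$ such that, for some $C$,
\begin{equation}\label{EqnDom}
|\xi\cdot Z(u,x)|\le C\sum_{l=1}^q|\xi\cdot Y_l(u,x)|\qquad\text{for all $\xi\in\R^n$ and all $(u,x)$ near }(0,0).
\end{equation}
\end{defn}

\begin{rmk}\label{RmkControl}
In \cite[Section 4]{SS3}, a set of pairs \emph{controls} $(X_0,d_0)$ if it contains $(X_1,d_1),\dots,(X_q,d_q)$ with the following property. For all $x$ near $0$ and $\delta\in[0,1]^\nu$, one has $\delta^{d_0}X_0=\sum_lc_l^{x,\delta}\delta^{d_l}X_l$ on a Carnot--Carath\'eodory ball centered at $x$, with uniform bounds on the coefficients and on their derivatives along the $\delta^{d_l}X_l$. Evaluating at the center gives \eqref{EqnDom} for the corresponding monomial fields; the signs of the $u_\mu$ do not affect either side. So control implies domination, and we use nothing else about it.
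\end{rmk}

\section{Results}

The first result is Theorem 5.1 of \cite{SS3}.

\begin{thm}\label{ThmMax}
If $a>0$ is small enough and $0\le\psi\in C_0^\infty(\R^n)$ is supported close enough to $0$, then the operator $\sM$ in \eqref{EqnMax} is bounded on $L^p$ for $1<p\le\infty$.
\end{thm}

The Taylor series in $t$ of $f\mapsto f\circ\gamma_t$ is an algebra automorphism equal to the identity at $t=0$. Its formal logarithm is therefore a derivation $\sum_{\alpha\ne0}t^\alpha X_\alpha$, where the $X_\alpha$ are real analytic vector fields. This is the expansion $\gamma_t(x)\sim\exp(\sum t^\alpha X_\alpha)x$ of \cite{CNSW}. Put $\deg\alpha=\sum_i\alpha_ie_i$, and call $\alpha$ a \emph{pure power} if exactly one entry of $\deg\alpha$ is nonzero.

\begin{thm}\label{ThmSing}
Suppose that for each non-pure $\alpha$, the field $u^{\deg\alpha}X_\alpha$ is dominated by the Lie algebra generated by $\{u^{\deg\beta}X_\beta:\beta\text{ is a pure power}\}$. Then there are $a>0$ and a neighborhood $\Omega$ of $0$ such that, for all $\psi_1,\psi_2\in C_0^\infty(\Omega)$, $K\in\sK(N,e,a,\nu)$ and $\kappa\in C^\infty$, the operator
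\[
Tf(x)=\psi_1(x)\int f(\gamma_t(x))\,\psi_2(\gamma_t(x))\,\kappa(t,x)\,K(t)\,dt
\]
is bounded on $L^p$ for $1<p<\infty$.
\end{thm}

Theorem 5.3 of \cite{SS3} has the same conclusion. It assumes that each non-pure $(X_\alpha,\deg\alpha)$ is controlled by the pure pairs and their iterated brackets. By Remark \ref{RmkControl}, it follows from Theorem \ref{ThmSing}. When $\nu=1$ all powers are pure, which gives the following.

\begin{cor}
If $\nu=1$, the conclusion of Theorem \ref{ThmSing} holds for every real analytic $\gamma$.
\end{cor}

\section{Past work}

Bourgain \cite{Bo} proved Theorem \ref{ThmMax} for $\gamma_t(x)=x+tv(x)$ in the plane, and Christ \cite{Ch2} treated the strong maximal function on a nilpotent group. Christ, Nagel, Stein and Wainger \cite{CNSW} developed the single-parameter theory for smooth $\gamma$ under a curvature condition. The only earlier proof of the general real analytic theorems that we know is that of \cite{StCC,St1,SS2,SS3}.

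Zhang \cite{Zh} proved that the Stein--Street condition is necessary for boundedness with all kernels. She also observed that the transitivity of control does not seem to be fully proved in \cite{SS3}, and adjusted the definition for this reason. Both versions of control imply domination, so our proof covers both.

Several of our steps are borrowed. From \cite{SS3} we take the use of the Noetherian property, with degrees recorded by extra variables, and the addition of parameters in Section \ref{SecRedMax}, which goes back to \cite{Ch2}. Lemma \ref{LemKrull}(a) is a version of \cite[Theorem 9.1]{SS3}, where it is deduced from Galligo's division theorem. The alternating sum \eqref{EqnB} is modeled on one in \cite{SS2}.

The use of high powers of $SS^*$ comes from \cite{Ch1,RS,CNSW}, and its use for two incomparable scales from \cite{St1}. The bootstrap for the maximal function is that of \cite{NSW,DR}. Lemma \ref{LemSum} is an operator form of the method of \cite{DR}; see \cite{CVWWW} for an earlier approach without the Fourier transform. Semigroup square functions are familiar from dimension-free maximal estimates, for instance \cite{BMSW}.

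Raising the rank by composition, as in Lemma \ref{LemSpan}, is an idea from the orbit theorem \cite{Su}. Minimal generators of modules of vector fields are a basic tool in \cite{AS}, and the scale appears as a variable of a singular foliation in \cite{AMY}. Lemma \ref{LemDom} is in the spirit of Seidenberg's work \cite{Se} on derivations and integral closure.

\section{A more general theorem}

We deduce both results from one statement about surfaces that depend analytically on the scales.

A \emph{family} is a real analytic germ $\Gamma_t^u(x)$ at $(t,u,x)=0$ with $\Gamma_0^u(x)\equiv x$. The dimensions of $t$ and $u$ may vary from one family to another, and we often omit $u$. As above, $f\circ\Gamma_t\sim e^{X(t)}f$ for a formal series $X(t)$ whose coefficients are fields. Let $\fg(\Gamma)$ be the real Lie algebra that these coefficients generate.

Let $\fp$ be a real Lie algebra generated by finitely many pure fields. Let $\fd$ be the linear span of the monomial fields dominated by $\fp$.

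\begin{defn}
A family $\Gamma$ is \emph{admissible} (with respect to $\fp$) if $\fp\subseteq\fg(\Gamma)\subseteq\fd$.
\end{defn}

Let $b$ be a small negative power of $2$. An \emph{average} along $\Gamma$ is an operator
\begin{equation}\label{EqnAverage}
S(u)f(x)=\int f(\Gamma_t^u(x))\,\phi(t,u,x)\,dt,\qquad 0\le u_\mu\le b,
\end{equation}
where $\|\phi\|_{C^1}\lesssim1$ and $\phi$ vanishes unless $t,x=O(b)$. Averages are bounded on every $L^p$, $1\le p\le\infty$. The adjoint of an average is an average along $\Gamma_t^{-1}$, by a change of variables. A product of averages is an average along the composite family, with a separate variable $t$ for each factor.

The constants in $O(b)$ do not depend on $b$. Those in $\lesssim$ may depend on $b$ and $p$, but not on scales or summation indices. The proof uses finitely many families and finitely many relations between germs, all determined before $b$ is chosen. We take $b$ so small that these relations hold on all the supports that occur.

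A sequence $S_j(u)$, $j\in\N^\nu$, is \emph{cancellative} if $S_j(u)=0$ whenever there is a $\mu$ with $u_\mu=0$ and $j_\mu\ne0$.

\begin{thm}\label{ThmGen}
Let $S_j$, $j\in\N^\nu$, be averages along an admissible family, with constants independent of $j$. Put $T_j=S_j(b2^{-j})$. If $b$ is small enough, depending only on the family and the constants in $O(b)$, then:
\begin{itemize}
\item[(a)] $f\mapsto\sup_j|T_jf|$ is bounded on $L^p$ for $1<p\le\infty$;
\item[(b)] if $(S_j)$ is cancellative, the finite sums $\sum_jT_j$ are uniformly bounded on $L^p$ for $1<p<\infty$.
\end{itemize}
\end{thm}

The proof is in Section \ref{SecProof}.

\section{Facts about real analytic functions}

Let $\sO$ be the ring of real analytic germs at the origin, in whichever variables are under discussion. It is a Noetherian local ring; call its maximal ideal $\fm$. Krull's intersection theorem \cite[Chapter 10]{AM} states that every submodule $M\subseteq\sO^n$ satisfies
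\begin{equation}\label{EqnKrull}
M=\bigcap_k\,(M+\fm^k\sO^n).
\end{equation}

\begin{lemma}\label{LemKrull}
(a) Let $f(t,z)=\sum t^\alpha f_\alpha(z)$ belong to $\sO^n$. There are $D\geq1$ and $c_\alpha\in\sO$ such that
\[
f=\sum_{|\alpha|\le D}(1+c_\alpha(t,z))\,t^\alpha f_\alpha(z),\qquad t^\alpha c_\alpha=O(|t|^{D+1}).
\]
(b) If $f(s,z)$ is analytic and $f(s,\cdot)$ lies in a submodule $M$ for all small $s\in\R$, then $\partial_sf(0,\cdot)\in M$.
\end{lemma}

\begin{proof}
(a) The module generated by all the $t^\alpha f_\alpha$ is generated by those with $|\alpha|\le D$, for some $D$. It contains $f$, by \eqref{EqnKrull}. Hence $f-\sum_{|\alpha|\le D}t^\alpha f_\alpha=\sum_{|\alpha|\le D}c_\alpha t^\alpha f_\alpha$. The terms on the right of degree at most $D$ in $t$ add up to zero, and we delete them.

(b) The image of $f(s,\cdot)$ in the finite-dimensional space $\sO^n/\fm^k\sO^n$ is a smooth curve in the image of $M$. Its derivative lies in the same subspace. Now apply \eqref{EqnKrull}.
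\end{proof}

Since $\sO$ is Noetherian, finitely many iterated brackets $Y_1,\dots,Y_q$ of the pure generators of $\fp$ generate the module $\sO\fp$. (We count the generators themselves as brackets.) This one list can be used in \eqref{EqnDom} for every field dominated by $\fp$.

\begin{lemma}\label{LemDom}
The fields dominated by $\fp$ form a Lie algebra. Consequently $\fd$ is a Lie algebra.
\end{lemma}

\begin{proof}
These fields form an $\sO$-module $M$. We claim that if $Z$ is a field with $[Z,Y_l]\in M$ for all $l$, then $[Z,M]\subseteq M$.

Let $\Phi_s$ be the flow of $Z$, so that $\partial_s\Phi_s^*Y=\Phi_s^*[Z,Y]$. Fix $\xi$ and a small $z=(u,x)$, and set $y_l(s)=\xi\cdot\Phi_s^*Y_l(z)$. Pulling back \eqref{EqnDom} by $\Phi_s$ gives $|\xi\cdot\Phi_s^*Z'(z)|\lesssim|y(s)|$ for each $Z'\in M$. Taking $Z'=[Z,Y_l]$ we get $|y'(s)|\lesssim|y(s)|$, so $|y(s)|\lesssim|y(0)|$ by Gronwall's inequality. Therefore $\Phi_s^*Z'\in M$ for each $Z'\in M$ and small $s$. The claim follows from Lemma \ref{LemKrull}(b).

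The claim applies to $Z=Y_l$, so $[Y_l,M]\subseteq M$. It therefore applies to every $Z\in M$.
\end{proof}

Next we record some formal identities. Let $\Gamma$ be a family with logarithm $X=X(t)$, and let $\partial$ be a derivation in the variables $t,u$. Then $\partial(f\circ\Gamma)=V(f\circ\Gamma)=(Zf)\circ\Gamma$, where $V=(D_x\Gamma)^{-1}\partial\Gamma$ and $Z=(\partial\Gamma)\circ\Gamma^{-1}$. The usual formulas for differentiating an exponential, and for conjugating by one, give
\begin{equation}\label{EqnFormal}
V=\frac{e^{\ad X}-1}{\ad X}\,\partial X,\qquad Z=\frac{1-e^{-\ad X}}{\ad X}\,\partial X,\qquad \Gamma_t^*Y=e^{\ad X}Y
\end{equation}
as Taylor series in $t$. We note two further facts.
\begin{itemize}
\item[(F1)] We have $\fg(\Gamma^{-1})=\fg(\Gamma)$. The Lie algebra of $\Gamma'_{t'}\circ\Gamma_t$ is generated by $\fg(\Gamma)$ and $\fg(\Gamma')$. One inclusion is the Campbell--Hausdorff formula; for the other, set $t=0$ or $t'=0$.
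\item[(F2)] The Taylor coefficients in $t$ of $W=(\sum_it_i\partial_{t_i}\Gamma)\circ\Gamma^{-1}$ generate $\fg(\Gamma)$. Indeed, by \eqref{EqnFormal}, the coefficient of $t^\alpha$ in $W$ is $|\alpha|$ times that in $X$, plus a Lie polynomial in coefficients of $X$ of lower order.
\end{itemize}

For $\tau=(t^1,\dots,t^m)$ put $\Gamma^{(m)}_\tau=\Gamma_{t^m}\circ\dots\circ\Gamma_{t^1}$. Let $V_i^{(m)}(\tau)$ be the field $V$ associated with $\Gamma^{(m)}$ and $\partial=\partial_{\tau_i}$, where $\tau_i$ runs over the scalar coordinates of $\tau$.

\begin{lemma}\label{LemSpan}
Let $\Gamma$ be any family, and write $z=(u,x)$. For all large $m$ there is an analytic germ $h(\tau,z)$ with $h(\cdot,0)\not\equiv0$ such that every $Y\in\fg(\Gamma)$ satisfies
\[
h\,Y=\sum_i\beta_i\,V_i^{(m)}
\]
for some analytic germs $\beta_i(\tau,z)$.
\end{lemma}

\begin{proof}
By the chain rule, the fields $V_i^{(m+k)}(\tau,\sigma)$ are
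\begin{equation}\label{EqnChain}
V_i^{(m)}(\tau)\qquad\text{and}\qquad(\Gamma^{(m)}_\tau)^*\,V_i^{(k)}(\sigma).
\end{equation}
In particular, it suffices to find one $m$.

Let $\fh$ be the real span of the Taylor coefficients in $\tau$ of all the $V_i^{(m)}$. We first show that $\fh=\fg(\Gamma)$. By \eqref{EqnFormal} and (F1), $\fh\subseteq\fg(\Gamma)$. By \eqref{EqnChain} with $m=1$, the operator $e^{\ad X}$ preserves the space $\fh[[t]]$ of formal series. So does its logarithm $\ad X$. Solving the first identity in \eqref{EqnFormal} for $\partial_{t_i}X$ now gives $\partial_{t_i}X\in\fh[[t]]$. Thus $\fh$ contains the generators of $\fg(\Gamma)$ and is stable under brackets with them, as required.

Hence, for some $k$, the module $\sO\fg(\Gamma)$ has a finite generating set $G_1,\dots,G_r$ consisting of Taylor coefficients of the $V_i^{(k)}$. Take this set minimal. Then in any relation $\sum a_lG_l=0$ all the $a_l$ vanish at $0$, since otherwise one generator could be dropped. By Lemma \ref{LemKrull}(a) and \eqref{EqnFormal}, there are analytic matrices $C$ and $B^{(m)}$ with
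\[
V_i^{(k)}(\sigma)=\sum_lC_{il}(\sigma,z)G_l,\qquad(\Gamma_\tau^{(m)})^*G_l=\sum_{l'}B^{(m)}_{ll'}(\tau,z)G_{l'} .
\]
Minimality gives $B^{(m)}(0,0)=I$. It also shows that if $G_l$ is the coefficient of $\sigma^\alpha$ in $V_i^{(k)}$, then the coefficient of $\sigma^\alpha$ in the $i$th row of $C(\sigma,0)$ is the $l$th unit vector. These $r$ coefficients stay independent for small $z$. So for each small $z$, the rows of $C(\sigma,z)$ span $\R^r$ as $\sigma$ ranges over any neighborhood of $0$.

Suppose that $V_i^{(m)}=\sum_lC_{il}^{(m)}(\tau,z)G_l$, and that $C^{(m)}(\tau,0)$ has rank at least $\rho$ at points $\tau$ arbitrarily near $0$, where $\rho<r$. By \eqref{EqnChain} we may take
\[
C^{(m+k)}(\tau,\sigma,z)=\begin{pmatrix}C^{(m)}(\tau,z)\\ C(\sigma,z_\tau)\,B^{(m)}(\tau,z)\end{pmatrix},\qquad z_\tau=(u,\Gamma_\tau^{(m)}(x)).
\]
Set $z=0$ and fix a small $\tau$ as above. Since $B^{(m)}(\tau,0)$ is invertible, the rows of the lower block span $\R^r$ as $\sigma$ varies. So the rank is at least $\rho+1$ for some arbitrarily small $\sigma$.

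Starting from $m=k$ and $\rho=0$, we reach after $r$ steps a matrix $C^{(m)}$ having an $r\times r$ minor $h$ with $h(\cdot,0)\not\equiv0$. By Cramer's rule, each $hG_l$ is an analytic combination of the $V_i^{(m)}$. (If $r=0$, take $h=1$.)
\end{proof}

\section{Reduction to the general theorem}

\subsection{Singular Radon transforms}

\begin{proof}[Proof of Theorem \ref{ThmSing}, given Theorem \ref{ThmGen}]
Put $\Gamma_t^u=\gamma_{ut}$, so that $\fg(\Gamma)$ is generated by the fields $u^{\deg\alpha}X_\alpha$. The $\sO$-module generated by all iterated brackets of the pure ones is generated by finitely many such brackets. These involve only finitely many pure fields; let $\fp$ be the Lie algebra generated by those fields. By hypothesis, $\fp$ dominates every $u^{\deg\alpha}X_\alpha$. Lemma \ref{LemDom} then shows that $\Gamma$ is admissible.

Absorb $\psi_2$ into $f$, and take $\Omega=\{|x|<b\}$. Substituting $(b,\dots,b)t$ for $t$ in \eqref{EqnKernel} gives
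\[
\langle K,\varphi\rangle=\sum_j\int\varphi((b2^{-j})t)\,\tilde\varsigma_j(t)\,dt .
\]
The $\tilde\varsigma_j$ are bounded in $C^1$ and have the same cancellation as the $\varsigma_j$. They are supported in $|t|<b$ if $a$ is small. For $f\in C_0^\infty$ we thus have $Tf=\sum_jS_j(b2^{-j})f$ pointwise, where
\[
S_j(u)f(x)=\psi_1(x)\int f(\gamma_{ut}(x))\,\kappa(ut,x)\,\tilde\varsigma_j(t)\,dt .
\]
If $u_\mu=0$, then $ut$ does not depend on $t_{(\mu)}$. So $(S_j)$ is cancellative. Theorem \ref{ThmGen}(b) and Fatou's lemma finish the proof.
\end{proof}

\subsection{Maximal Radon transforms}\label{SecRedMax}

\begin{proof}[Proof of Theorem \ref{ThmMax}, given Theorem \ref{ThmGen}]
Here $\delta t$ means $(\delta_1t_1,\dots,\delta_Nt_N)$. Apply Lemma \ref{LemKrull}(a) to $W=(\sum t_i\partial_{t_i}\gamma)\circ\gamma^{-1}=\sum_{\alpha\ne0}t^\alpha W_\alpha$. Introduce parameters $u=(\delta,(\lambda_\alpha)_{0<|\alpha|\le D})$, and put
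\[
W^u(t,x)=\sum_{0<|\alpha|\le D}(1+c_\alpha(\delta t,x))\,t^\alpha\,\lambda_\alpha W_\alpha(x).
\]
Let $\omega$ solve $\omega'(s)=s^{-1}W^u(st,\omega(s))$ with $\omega(0)=x$. The right side is analytic and $O(|t|)$, so $\Gamma_t^u(x)=\omega(1)$ defines a family. By uniqueness $\omega(s)=\Gamma^u_{st}(x)$, and hence $W^u$ is the field attached to $\Gamma$ in (F2).

Let $\fp$ be generated by the pure fields $\lambda_\alpha W_\alpha$. These are the Taylor coefficients of $W^u$ of order at most $D$, and the remaining coefficients visibly lie in $\fd$. By (F2) and Lemma \ref{LemDom}, $\Gamma$ is admissible.

If $\lambda_\alpha=\delta^\alpha$ for all $\alpha$, then $W^u(t,x)=W(\delta t,x)$, and so $\Gamma_t^u=\gamma_{\delta t}$. If also $\delta=b2^{-k}$ with $k\in\N^N$, then $u=b2^{-j}$ for some $j\in\N^\nu$, because $b$ is a power of $2$. Restricting \eqref{EqnMax} to dyadic scales costs at most a factor $2^N$. Thus for $a\le b^2$,
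\[
\sM f(x)\lesssim\sup_{j\in\N^\nu}\psi(x)\int_{|t|<b}\big|f(\Gamma_t^{b2^{-j}}(x))\big|\,dt .
\]
Majorize the indicator of $\{|t|<b\}$ by a smooth bump and apply Theorem \ref{ThmGen}(a) to $|f|$.
\end{proof}

\section{Proof of the general theorem (Theorem \ref{ThmGen})}\label{SecProof}

An unmarked norm is the norm of $L^2$, or the operator norm on $L^2$. The letter $\epsilon$ denotes a positive constant that may decrease from line to line. Norms of derivatives $Y^ug$ are taken over a fixed neighborhood of $0$.

\subsection{Smoothing and cancellation}

\begin{lemma}\label{LemSmooth}
Let $S=S(u)$ be an average along any family $\Gamma$, and let $\mathcal Y\subset\fg(\Gamma)$ be finite. Let $0<\eta\le1$, and let $R$ be an operator with $\|R\|\lesssim1$ and
\[
\|Rg\|\lesssim\eta\Big(\|g\|+\sum_{Y\in\mathcal Y}\|Y^ug\|\Big),\qquad g\in C_0^1 .
\]
Then $\|RS\|\lesssim\eta^\epsilon$, uniformly in $u$.
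\end{lemma}

\begin{proof}
By (F1), $H=SS^*$ is an average along a family $\Theta$ with $\fg(\Theta)=\fg(\Gamma)$. Apply Lemma \ref{LemSpan} to $\Theta$, taking $m$ to be a power of $2$. We have
\[
\|RS\|^2=\|RHR^*\|\lesssim\|RH\|,\qquad\|RH^i\|^2=\|RH^{2i}R^*\|\lesssim\|RH^{2i}\| .
\]
So it suffices to show that $\|RH^m\|\lesssim\eta^\epsilon$.

Write $H^mf=\int f\circ\Theta^{(m)}_\tau\,\phi\,d\tau$. For $0<\lambda\le1$, split $H^m=H_1+H_2$ according to
\[
\phi=\frac{h^2\phi}{h^2+\lambda^2}+\frac{\lambda^2\phi}{h^2+\lambda^2}.
\]
For $Y\in\mathcal Y$ and $f\in C_0^\infty$ we have $hY(f\circ\Theta_\tau^{(m)})=\sum_i\beta_i\partial_{\tau_i}(f\circ\Theta_\tau^{(m)})$. Integration by parts gives
\[
YH_1f=\int f\circ\Theta_\tau^{(m)}\,\Big[Y\Big(\frac{h^2\phi}{h^2+\lambda^2}\Big)-\sum_i\partial_{\tau_i}\Big(\frac{\beta_ih\phi}{h^2+\lambda^2}\Big)\Big]\,d\tau .
\]
The bracket is $O(\lambda^{-2})$. Therefore $\|RH_1\|\lesssim\eta\lambda^{-2}$.

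Since $h(\cdot,0)\not\equiv0$, the Weierstrass preparation theorem applies after a linear change of $\tau$. It shows that $h$ is a unit times a monic polynomial in $\tau_1$, of degree $d$ say. Factoring the polynomial over $\mathbb C$ and using H\"older's inequality, we get $\int_{\tau=O(b)}|h|^{-\epsilon}d\tau\lesssim1$ for $\epsilon=1/(d+1)$, uniformly in $(u,x)$. As $\lambda^2/(h^2+\lambda^2)\le(\lambda/|h|)^\epsilon$, the norm of $H_2$ on $L^\infty$ is $O(\lambda^\epsilon)$. Its norm on $L^1$ is $O(1)$, so $\|H_2\|\lesssim\lambda^{\epsilon/2}$. Now take $\lambda=\eta^{1/3}$.
\end{proof}

From now on $\fp$ is fixed, and $Y_1,\dots,Y_q$ are the brackets chosen before Lemma \ref{LemDom}. Put
\[
N_w(g)=\|g\|+\sum_l\|Y_l^wg\|,\qquad w\in(0,b]^\nu .
\]
Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{LemCancel}
Let $S$ be an average along a family $\Gamma$ with $\fg(\Gamma)\subseteq\fd$. Let $0\le u\le w$, and let $u'$ be $u$ with its $\mu$th coordinate replaced by $0$. Then
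\[
\|(S(u)-S(u'))g\|\lesssim\frac{u_\mu}{w_\mu}\,N_w(g),\qquad g\in C_0^1 .
\]
\end{lemma}

\begin{proof}
Write $u_\mu\partial_{u_\mu}(g\circ\Gamma)=(Zg)\circ\Gamma$. The Lie algebra $\fd$ is spanned by monomials, so it is stable under $u_\mu\partial_{u_\mu}$. By \eqref{EqnFormal}, the Taylor coefficients of $Z$ in $t$ lie in $\fd$. Also $Z=0$ when $u_\mu=0$. Hence in each nonzero term $t^\alpha u^dZ_{\alpha,d}(x)$ of the Taylor series of $Z$ in $(t,u)$, we have $d_\mu\ge1$, and $u^dZ_{\alpha,d}$ is dominated by $\fp$. By Lemma \ref{LemKrull}(a), $Z$ is an analytic combination of finitely many such terms. For these, $u^d\le(u_\mu/w_\mu)w^d$, so
\[
|Zg|\lesssim\frac{u_\mu}{w_\mu}\sum_l|Y_l^wg| .
\]
Differentiating \eqref{EqnAverage} gives $\|\partial_{u_\mu}S(u)g\|\lesssim w_\mu^{-1}N_w(g)$. Integrate in $u_\mu$.
\end{proof}

\subsection{Summing over one parameter}

The following theorem is due to Stein \cite[p.~121]{Stein} for Markov semigroups and to Cowling \cite{Co} in general. See \cite{CD} for a proof with an explicit constant.

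\begin{thm}\label{ThmSemigroup}
Let $L\ge0$ be self-adjoint on $L^2$ of a $\sigma$-finite measure space. Suppose that $e^{-sL}$ is a contraction on $L^p$ for all $s>0$ and $1\le p\le\infty$. If $\zeta$ is measurable and $|\zeta|\le1$, then $\int_0^\infty Le^{-sL}\zeta(s)\,ds$ is bounded on $L^p$ for $1<p<\infty$, with a bound depending only on $p$.
\end{thm}

Call a collection of operators $(S_i)$ \emph{$\ell^2$-bounded on $L^p$} if $\|(\sum|S_if_i|^2)^{1/2}\|_p\lesssim\|(\sum|f_i|^2)^{1/2}\|_p$.

\begin{lemma}\label{LemSum}
Let $A_l$, $l\in\N$, be self-adjoint operators that are contractions on every $L^p$. Let $(S_{i,m})$, with $m\in\N$, be a finite collection that is $\ell^2$-bounded on $L^{p_0}$, where $1<p_0<2$. Suppose that $S=S_{i,m}$ and $S=S_{i,m}^*$ satisfy $\|S\|\lesssim1$ and
\begin{equation}\label{EqnHyp}
\|SA_l\|\lesssim2^{-\epsilon(m-l)}\quad(l\le m),\qquad\|S(I-A_l)\|\lesssim2^{-\epsilon(l-m)}\quad(l>m).
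\end{equation}
Then $(\sum_mS_{i,m})_i$ is $\ell^2$-bounded on $L^p$ for $p_0<p<2$, with a bound independent of the size of the collection.
\end{lemma}

\begin{proof}
Let $\theta=\epsilon/2$, let $m_0$ be the largest $m$ that occurs, and put
\[
L=\sum_{l=0}^{m_0}2^{\theta l}(I-A_l).
\]
This is a bounded nonnegative operator. With $c=\sum_{l\le m_0}2^{\theta l}$ we have $e^{-sL}=e^{-sc}\exp(s\sum2^{\theta l}A_l)$, which is a contraction on every $L^p$. Put $\Delta_k=0$ for $k<0$, $\Delta_0=e^{-L}$, and
\[
\Delta_k=e^{-2^{-\theta k}L}-e^{-2^{-\theta(k-1)}L}=\int_{2^{-\theta k}}^{2^{-\theta(k-1)}}Le^{-sL}\,ds\qquad(k\ge1).
\]
Then $\Delta_k\ge0$ on $L^2$ and $\sum_k\Delta_k=I$. By Theorem \ref{ThmSemigroup}, the sums $\sum\pm\Delta_k$ are uniformly bounded on $L^p$. Khinchin's inequality gives
\begin{equation}\label{EqnLP}
\Big\|\Big(\sum_{i,k}|\Delta_kf_i|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty .
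\end{equation}

We claim that for $S=S_{i,m}$ or $S_{i,m}^*$,
\begin{equation}\label{EqnDecay}
\|S\Delta_k\|\lesssim2^{-\theta|k-m|/4}.
\end{equation}
The second bound in \eqref{EqnHyp} gives $\|SL\|\lesssim2^{\theta m}$. For $k>m$ this yields $\|S\Delta_k\|\lesssim2^{\theta(m-k)}$. For $k\le m$, let $l=\lceil(k+m)/2\rceil$. Since $(I-A_l)^2\le2(I-A_l)\le2^{1-\theta l}L$, the spectral theorem gives
\[
\|(I-A_l)\Delta_k\|^2\le2^{1-\theta l}\|\Delta_kL\Delta_k\|\lesssim2^{-\theta(l-k)}.
\]
Hence $\|S\Delta_k\|\lesssim\|SA_l\|+\|(I-A_l)\Delta_k\|\lesssim2^{-\theta(m-k)/4}$. This proves \eqref{EqnDecay}.

Now decompose
\[
\sum_mS_{i,m}=\sum_{\rho,\rho'\in\Z}U_i^{\rho,\rho'},\qquad U_i^{\rho,\rho'}=\sum_m\Delta_{m+\rho}\,S_{i,m}\,\Delta_{m+\rho'} .
\]
By \eqref{EqnLP}, its dual inequality and the hypothesis, $(U_i^{\rho,\rho'})_i$ is $\ell^2$-bounded on $L^{p_0}$, uniformly in $\rho,\rho'$. On $L^2$ we have $\sum_k\|\Delta_k^{1/2}f\|^2=\|f\|^2$ and $\|S\Delta_k^{1/2}\|^2\lesssim\|S\Delta_k\|$. The Cauchy--Schwarz inequality and \eqref{EqnDecay} therefore give
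\[
\|U_i^{\rho,\rho'}\|\le\sup_m\big\|\Delta_{m+\rho}^{1/2}S_{i,m}\Delta_{m+\rho'}^{1/2}\big\|\lesssim2^{-\theta\max(|\rho|,|\rho'|)/8}.
\]
Interpolate between $L^{p_0}(\ell^2)$ and $L^2(\ell^2)$, and sum in $\rho,\rho'$.
\end{proof}

\subsection{Summing over all parameters}

We first construct the operators $A_l$. Fix $\mu$, and let $u_\mu^{d_i}Z_i(x)$ be the pure generators of $\fp$ that involve $u_\mu$. If there are none, use the zero field. Multiply each $Z_i$ by a fixed cutoff equal to $1$ near $0$, so that its flow is globally defined. Choose $0\le\varphi\in C_0^\infty(-b,b)$ with $\int\varphi=1$. For $0\le s\le b$, let $F(s)$ be the product over $i$, in a fixed order, of the operators
\[
f\mapsto\int f\big(e^{ts^{d_i}Z_i}x\big)\,\varphi(t)\,dt .
\]
The norm of $F(s)$ is $1$ on $L^\infty$, and at most $e^{Cs}$ on $L^1$ for some $C$. Define
\[
A^\mu(s)=e^{-Cs}F(s)F(s)^* .
\]
These operators have three properties.
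\begin{itemize}
\item[(A1)] $A^\mu(s)$ is self-adjoint, preserves positivity, and is a contraction on every $L^p$. Also $A^\mu(0)=I$.
\item[(A2)] Apart from the lack of a cutoff in $x$, $A^\mu(s)$ is an average along a family whose Lie algebra is generated by the $s^{d_i}Z_i$. It moves supports by $O(b)$. So its product with an average, or with a cutoff supported in $x=O(b)$, is an average.
\item[(A3)] $f\mapsto\sup_sA^\mu(s)|f|$ is bounded on $L^p$ for $1<p\le\infty$.
\end{itemize}
Only (A3) needs comment. The operator there is majorized by a constant times a composition of the maximal functions $f^\sharp(x)=\sup_{0<r\le1}r^{-1}\int_{-r}^r|f(e^{tZ_i}x)|\,dt$. These are bounded by Calder\'on's transference argument. Namely, the Hardy--Littlewood theorem gives
\[
\int_{-1}^1f^\sharp(e^{sZ_i}x)^p\,ds\lesssim\int_{-2}^2|f(e^{sZ_i}x)|^p\,ds,
\]
and we integrate in $x$, using that the Jacobians of the flow are comparable to $1$.

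\begin{prop}\label{PropSum}
Fix finitely many families, admissible with respect to $\fp$. Let each $S_j$ be a sum of one average along each family, with constants independent of $j$. Suppose that $(S_j)$ is cancellative, and put $T_j=S_j(b2^{-j})$. Then the finite sums $\sum\pm T_j$ are uniformly bounded on $L^2$. If $(T_j)$ is $\ell^2$-bounded on $L^{p_0}$, where $1<p_0<2$, they are also uniformly bounded on $L^p$ for $p_0<p<2$.
\end{prop}

\begin{proof}
The sequence $(S_j^*)$ is of the same kind, so each $L^2$ estimate below also holds with $T_j$ and $T_j^*$ interchanged. Fix $\mu$ and $l\in\N$, and write $A=A^\mu(b2^{-l})$.

\emph{Step 1: a basic estimate.} For $k\le j$ in $\N^\nu$ we have
\[
\|T_jg\|\lesssim2^{-|j-k|}N_{b2^{-k}}(g).
\]
This is trivial if $k=j$. Otherwise, apply Lemma \ref{LemCancel} in a coordinate where $j-k$ is largest. That coordinate of $j$ is nonzero, so $S_j(u')=0$.

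Let $\Pi$ be a product of at most seven factors of the form $T_i$, $T_i^*$ or $A$, not all equal to $A$. Say that $\Pi$ \emph{reaches} $k$ if each coordinate of $k$ equals the corresponding coordinate of the index of some factor. Here the index of $A$ has only a $\mu$th coordinate, namely $l$.

Regard the scales of the factors as independent parameters. Then $\Pi$ is a sum of boundedly many averages. If $\Pi$ reaches $k$, then $w=b2^{-k}$ is obtained by selecting $\nu$ of these parameters. By (F1), (A2) and admissibility, the Lie algebra of each family that occurs contains the pure generators of $\fp$ in the variables $w$. It therefore contains their brackets $Y_1^w,\dots,Y_q^w$. Lemma \ref{LemSmooth} with $R=T_j$ gives
\begin{equation}\label{EqnBasic}
\|T_j\Pi\|\lesssim2^{-\epsilon|j-k|}\qquad\text{if $k\le j$ and $\Pi$ reaches $k$.}
\end{equation}

\emph{Step 2: almost orthogonality.} For $P\in\{I,A,A^2\}$ we have
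\begin{equation}\label{EqnOrth1}
\|T_jPT_{j'}^*\|\lesssim2^{-\epsilon|j-j'|}.
\end{equation}
Indeed, let $k$ be the coordinatewise minimum of $j$ and $j'$. Taking adjoints if necessary, assume that $|j-k|=|j-j'|$. The square of the left side is $\|T_j\Pi\|$ with $\Pi=PT_{j'}^*T_{j'}PT_j^*$, and $\Pi$ reaches $k$.

Fix $m\in\N$. Let $Q=A$ if $l\le m$, and $Q=I-A$ if $l>m$. Then
\begin{equation}\label{EqnOrth2}
\|T_jQ\|\lesssim2^{-\epsilon|m-l|}\qquad\text{whenever }j_\mu=m .
\end{equation}
For $l\le m$, apply \eqref{EqnBasic} with $\Pi=A^2T_j^*$, and with $k$ obtained from $j$ by changing $j_\mu$ to $l$. For $l>m$, choose a cutoff $\chi$ supported in $x=O(b)$ such that $QT_j^*=\chi QT_j^*$ for all $j$ and $l$. Lemma \ref{LemCancel}, applied to the average $\chi A^\mu(u_\mu)$, gives $\|\chi Qg\|\lesssim2^{m-l}N_{b2^{-j}}(g)$. Now apply Lemma \ref{LemSmooth} with $R=\chi Q$ to the averages that make up $T_j^*$.

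\emph{Step 3: summation.} By \eqref{EqnOrth1} and the Cotlar--Stein lemma, all finite sums $\sum\pm T_j$ are uniformly bounded on $L^2$. If $j_\mu=j'_\mu=m$, the geometric mean of \eqref{EqnOrth1} and \eqref{EqnOrth2} gives
\[
\|(T_jQ)(T_{j'}Q)^*\|+\|(T_jQ)^*(T_{j'}Q)\|\lesssim2^{-\epsilon|j-j'|}\,2^{-\epsilon|m-l|}.
\]
By the Cotlar--Stein lemma again, every finite sum $\sum_{j_\mu=m}\pm T_j$ satisfies \eqref{EqnHyp} with $A_l=A^\mu(b2^{-l})$. So does its adjoint.

Finally, fix finitely supported coefficients $c_j\in\{0,\pm1\}$ and exponents $p_0<p_1<\dots<p_\nu=p$. We claim that the operators $\sum_{j_1,\dots,j_\mu}c_jT_j$, indexed by $(j_{\mu+1},\dots,j_\nu)$, are $\ell^2$-bounded on $L^{p_\mu}$. For $\mu=0$ this is the hypothesis. The step from $\mu-1$ to $\mu$ is Lemma \ref{LemSum} with $m=j_\mu$ and $i=(j_{\mu+1},\dots,j_\nu)$. The case $\mu=\nu$ is the desired bound.
\end{proof}

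\subsection{Completion of the proof}

Let $\Gamma$ and $T_j$ be as in Theorem \ref{ThmGen}. Choose an average $M(u)$ along $\Gamma$, with a nonnegative amplitude independent of $u$, such that $|T_jf|\lesssim M_j|f|$, where $M_j=M(b2^{-j})$.

We use the following standard observation. Suppose that $|R_jf|\lesssim P_j|f|$, where the operators $P_j$ preserve positivity and are uniformly bounded on $L^1$. If $f\mapsto\sup_jP_j|f|$ is bounded on $L^r$, then $(f_j)\mapsto(R_jf_j)$ is bounded on both $L^r(\ell^\infty)$ and $L^1(\ell^1)$. By interpolation,
\begin{equation}\label{EqnInterp}
(R_j)\text{ is $\ell^2$-bounded on }L^{2r/(r+1)}.
\end{equation}

\begin{proof}[Proof of (a)]
We bound $\sup_jM_j|f|$ by induction on $\nu$. For $\nu=0$ there is a single average and nothing to prove. For $E\subseteq\{1,\dots,\nu\}$, let $u^E$ be $u$ with the coordinates in $E$ replaced by $0$. Put
\begin{equation}\label{EqnB}
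M^E(u)=\Big(\prod_{\mu\in E}A^\mu(u_\mu)\Big)M(u^E),\qquad B(u)=\sum_E(-1)^{|E|}M^E(u),
\end{equation}
with the product taken in increasing order of $\mu$. Write $M_j^E$ and $B_j$ for the values at $u=b2^{-j}$.

The substitution $u\mapsto u^E$ commutes with brackets. It kills the monomial fields that involve some $u_\mu$ with $\mu\in E$, and fixes the others. Making it in \eqref{EqnDom}, we see that $\Gamma^{u^E}$ is an admissible family with $\nu-|E|$ parameters, with respect to the surviving pure generators. By induction and (A3),
\begin{equation}\label{EqnLower}
f\mapsto\sup_jM_j^E|f|\text{ is bounded on $L^p$ for }1<p\le\infty,\qquad E\ne\emptyset .
\end{equation}

The factors $A^\mu$ restore the missing generators. So by (F1), (A2) and Lemma \ref{LemDom}, each $M^E$ is an average along a family admissible with respect to $\fp$. If $u_\mu=0$, the terms $E$ and $E\cup\{\mu\}$ of $B(u)$ cancel for each $E\not\ni\mu$. Thus Proposition \ref{PropSum} applies with $S_j=B$.

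Whenever the sums $\sum\pm B_j$ are uniformly bounded on $L^p$, Khinchin's inequality bounds $(\sum_j|B_jf|^2)^{1/2}$ on $L^p$. Since $M_j=M_j^\emptyset$, this and \eqref{EqnLower} bound $\sup_jM_j|f|$ on $L^p$. In particular, the maximal function is bounded on $L^2$.

Suppose it is bounded on $L^r$, where $1<r\le2$. Then \eqref{EqnInterp} holds for $R_j=B_j$, with $P_j=\sum_EM_j^E$. By Proposition \ref{PropSum} and the preceding paragraph, the maximal function is bounded on $L^p$ for $2r/(r+1)<p<2$. The iterates of $r\mapsto2r/(r+1)$ decrease to $1$, so we obtain all $p\in(1,2]$. Interpolation with the trivial $L^\infty$ bound gives the rest.
\end{proof}

\begin{proof}[Proof of (b)]
By the bound just proved and \eqref{EqnInterp}, $(T_j)$ is $\ell^2$-bounded on $L^{p_0}$ for every $1<p_0<2$. Proposition \ref{PropSum} gives the result for $1<p\le2$. The $S_j^*$ are cancellative averages along the admissible family $\Gamma^{-1}$, so duality gives $2<p<\infty$.
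\end{proof}

\section{A closing remark}

Real analyticity is used above for more than finite generation. Through Lemma \ref{LemKrull}, it converts statements about Taylor coefficients into identities on a neighborhood of the origin in $(t,u,x)$, and this is what replaces the charts of \cite{StCC}. The lemma fails for smooth functions. Accordingly, we have not reproved the theorems about $C^\infty$ surfaces in \cite{SS2} and \cite[Section 7]{SS3}, through which the original proofs of Theorems \ref{ThmMax} and \ref{ThmSing} pass.

\begin{center}
MSC2020: Primary 42B20; Secondary 42B25, 26E05, 47D03.

Keywords: singular and maximal Radon transforms, real analytic surfaces, product kernels, symmetric contraction semigroups.
\end{center}

\end{document}
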